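\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ep}{\epsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\oL}{\overline{\Lambda}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\lga}{{(\lambda\mid\gamma)}}
\newcommand{\mue}{{(\mu\mid\eta)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Pieri rules of every degree]{Pieri Rules of Every Degree for Partially-Symmetric Macdonald Polynomials}
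\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two Pieri rules of arbitrary degree $r$ for the partially-symmetric Macdonald polynomials $P_\lga$. The multipliers are the one-column polynomial $e_r[x_1,\dotsc,x_{n-k}]$ and the one-row polynomial $P_{(r\mid 0^k)}$. In both rules the support is determined exactly and each coefficient is a single explicit product. For $r=1$ both become Goodberry's rule. They are special cases of rules that hold for every Young subgroup, with each block symmetrized or antisymmetrized, and that cover a full set of generators of the invariant ring. The general coefficients contain Izergin--Korepin determinants, and for these generators we determine exactly when a product formula exists.
\end{abstract}

\maketitle

\section{Introduction}

Applying a Hecke symmetrizer in the first $n-k$ variables to a nonsymmetric Macdonald polynomial of type $GL_n$ gives the partially-symmetric Macdonald polynomial $P_\lga$ of Goodberry \cite{G} and Lapointe \cite{L}. The analogues for an arbitrary parabolic subgroup and linear character are Schl\"osser's intermediate Macdonald polynomials \cite{S}. The main result of \cite{G} is a Pieri rule of degree one for the integral forms $\cJ_\lga$. It identifies the terms of $e_1[x_1,\dotsc,x_{n-k}]\cJ_\lga$ and writes each coefficient as a product. Goodberry and Orr \cite{GO} use that rule to compare these polynomials with fixed point classes of parabolic flag Hilbert schemes.

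For $k=0$, Macdonald \cite[VI.6]{M} has two Pieri rules in each degree, one for a column and one for a row. We obtain both for all $k$. Theorem \ref{final} gives the exact support and a product formula for the coefficients of
\[ e_r[x_1,\dotsc,x_{n-k}]\,\cJ_\lga \qquad\text{and}\qquad P_{(r\mid 0^k)}\,\cJ_\lga . \]
We also remove the restriction on the parabolic subgroup. Split the variables into any number of consecutive blocks, and symmetrize or antisymmetrize each block. Theorem \ref{column} treats multiplication by any elementary symmetric polynomial in any one block, and these multipliers generate the invariant ring. Theorem \ref{row} and Corollary \ref{rowcor} treat one-row multipliers. The support is again exact, and each coefficient is a product of binomials and of at most one Izergin--Korepin determinant for each block. Product formulas cannot be extended to all cases. Proposition \ref{sharp} determines precisely when the column rule has one, and Remark \ref{naive} shows that there is none for the symmetric one-row polynomial in $x_1,\dotsc,x_{n-k}$. We do not give a closed formula for arbitrary multipliers.

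The closest earlier result in higher degree is that of Concha and Lapointe \cite{CL}. Up to normalization, they treat the case of Theorem \ref{column} with one antisymmetrized block followed by one symmetrized block. For nonsymmetric polynomials, degree one rules are due to Baratta \cite{Ba1} and to Halverson and Ram \cite{HR}. Baratta \cite{Ba2} expresses the coefficients of $e_r[x_1,\dotsc,x_n]E_\nu$ through values of interpolation polynomials, Yip \cite{Y} expresses general products as sums over alcove walks, and Bhattacharya and Ram \cite{BR} give product formulas in rank one. Izergin--Korepin determinants occur in the superspace Pieri rules conjectured by Gatica, Jones and Lapointe \cite{GJL}.

As in \cite{HR}, we write multiplication operators in terms of Hecke generators and a raising operator. We then move $r$ eigenvalues around the blocks together, as one symmetrized or antisymmetrized set. We call this set a carrier, a term borrowed from box-ball systems \cite{TM}. Its whole history is determined by the initial and final indices, so no summation remains. Section \ref{exchange} computes the weight of one step, using the method of Korepin \cite{K} and Izergin \cite{I}. Section \ref{rules} assembles the steps, and Section \ref{cancel} specializes to $\cJ_\lga$. The row rule is obtained from a trace, following the transfer matrix idea used for Macdonald-type operators by Hasegawa \cite{Ha}. Related matrix elements, each a product times a domain wall partition function, occur in the work of Garbali and Gunna \cite{GG}.

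\section{Partially symmetric Macdonald polynomials}

\subsection{Nonsymmetric Macdonald polynomials}
We use the conventions of \cite{HHL,G}. Put $\K=\Q(q,t)$ and
\[ \alpha(u,v)=\frac{(t-1)v}{v-u},\qquad \beta(u,v)=\frac{tu-v}{u-v}. \]
Note that $\beta(u,v)=t-\alpha(u,v)=1+\alpha(v,u)$. On $\K[x_1,\dotsc,x_n]$ we have the operators
\begin{gather*}
T_i=\alpha(x_i,x_{i+1})+\beta(x_i,x_{i+1})s_i,\qquad
\varpi f=f(x_2,\dotsc,x_n,q^{-1}x_1),\qquad \Psi=x_1\varpi,\\
Y_i=t^{i-1}T_{i-1}^{-1}\dotsm T_1^{-1}\varpi\, T_{n-1}\dotsm T_i .
\end{gather*}
The $T_i$ satisfy the braid relations and $(T_i-t)(T_i+1)=0$. The $Y_i$ commute, and
\begin{equation}\label{relations}
x_{i+1}=t^{-1}T_ix_iT_i,\qquad Y_{i+1}=tT_i^{-1}Y_iT_i^{-1},\qquad \varpi T_i=T_{i+1}\varpi\quad(i\le n-2).
\end{equation}
Also $T_i$ commutes with $Y_j$ for $j\ne i,i+1$, and with multiplication by any polynomial symmetric in $x_i,x_{i+1}$.

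A composition $\nu\in\Z_{\ge0}^n$ has boxes $\square=(i,j)$ with $1\le j\le\nu_i$. Their statistics are
\begin{align*}
\ell_\nu(\square)&=\nu_i-j,\\
a_\nu(\square)&=\#\{s<i\mid j\le\nu_s\le\nu_i\}+\#\{s>i\mid j-1\le\nu_s<\nu_i\},\\
\widetilde a_\nu(\square)&=\#\{s<i\mid j\le\nu_s\le\nu_i\}+\#\{s>i\mid j\le\nu_s<\nu_i\}.
\end{align*}
Let $E_\nu$ be the monic nonsymmetric Macdonald polynomial. Its integral form is $\cE_\nu=d_\nu E_\nu$, where $d_\nu=\prod_\square(1-q^{\ell_\nu(\square)+1}t^{a_\nu(\square)+1})$. Set
\[ \ov\nu_i=q^{\nu_i}t^{-l'_\nu(i)},\qquad l'_\nu(i)=\#\{s<i\mid \nu_s>\nu_i\}+\#\{s>i\mid\nu_s\ge\nu_i\}. \]

\begin{lem}\label{recurrences}
Let $\nu'=(\nu_n+1,\nu_1,\dotsc,\nu_{n-1})$. Then
\begin{gather*}
Y_i\cE_\nu=\ov\nu_i^{\,-1}\cE_\nu,\qquad
\Psi\cE_\nu=\frac{q^{-\nu_n}}{1-qt^n\ov\nu_n}\,\cE_{\nu'},\\
T_i\cE_\nu=\alpha(\ov\nu_i,\ov\nu_{i+1})\cE_\nu+\beta(\ov\nu_i,\ov\nu_{i+1})\cE_{s_i\nu}.
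\end{gather*}
Moreover $\ov{\nu'}=(q\ov\nu_n,\ov\nu_1,\dotsc,\ov\nu_{n-1})$, and $\ov{s_i\nu}=s_i\ov\nu$ if $\nu_i\ne\nu_{i+1}$.
\end{lem}
\begin{proof}
The last sentence follows from the definition. The eigenvalues are those of \cite[\S1]{HR}, multiplied by $t^{(n-1)/2}$. The Knop--Sahi recurrences \cite[\S2]{HHL} state that $E_{\nu'}=q^{\nu_n}\Psi E_\nu$, and that $E_{s_i\nu}=(T_i-\alpha(\ov\nu_i,\ov\nu_{i+1}))E_\nu$ if $\nu_i>\nu_{i+1}$. In passing to $\nu'$, the old boxes keep their statistics and the new bottom box contributes $1-qt^n\ov\nu_n$. In passing to $s_i\nu$, the only change is that the box $(i,\nu_{i+1}+1)$ loses one arm, which gives $d_\nu/d_{s_i\nu}=\beta(\ov\nu_i,\ov\nu_{i+1})$. The case $\nu_i<\nu_{i+1}$ follows from the quadratic relation. If $\nu_i=\nu_{i+1}$, then $\ov\nu_{i+1}=t\ov\nu_i$, and the claim is the standard identity $T_iE_\nu=tE_\nu$.
\end{proof}

\subsection{Words and their symmetrizations}
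A \emph{letter} is a monomial $c=q^ht^e$ with $h,e\in\Z$. Its \emph{height} is $h$, and we write $c^\circ=t^e$. A \emph{word} is a finite sequence of distinct letters. On the vector space with a basis vector $\ket z$ for each word $z$ of a given length, put
\begin{equation}\label{wordaction}
T_i\ket z=\alpha(z_i,z_{i+1})\ket z+\beta(z_i,z_{i+1})\ket{s_iz}.
\end{equation}
This is the transpose of $T_i$ acting on point evaluations of polynomials, so the Hecke relations hold. Juxtaposition of vectors denotes concatenation of words.

A word is \emph{standard} if its letters of any one height, read from left to right, have the form $c,tc,t^2c,\dotsc$. Since $\beta(c,tc)=0$, the $T_i$ preserve the span of the standard words. The words $\ov\nu$ are exactly the standard orderings of the sets $\{q^{\xi_j}t^{1-j}\mid 1\le j\le n\}$ with $\xi$ a partition. By Lemma \ref{recurrences} we may identify $\cE_\nu$ with $\ket{\ov\nu}$, and we do so from now on.

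For a function $f$ of two letters, sets $A,B$ and a word $z$, we write
\[ f(A,B)=\prod_{u\in A,\,v\in B}f(u,v),\qquad f(z)=\prod_{i<j}f(z_i,z_j),\qquad \pi(A)=\prod_{u\in A}u . \]
We apply this to $\Delta(u,v)=u-v$ and to the following data attached to a sign:
\[
\begin{array}{lll}
\chi_+=t, &\quad \omega_+(u,v)=\dfrac{u-tv}{u-v}, &\quad \phi_+(u,v)=1,\\[3mm]
\chi_-=-1, &\quad \omega_-(u,v)=\dfrac{1}{u-v}, &\quad \phi_-(u,v)=tu-v .
\end{array}
\]
For a set $B$ of $m$ letters, define the \emph{bracket} $[B]_\ep=\sum_z\omega_\ep(z)\ket z$, summed over the orderings $z$ of $B$. If $m=1$ the sign plays no role. Let $\sS_\ep$ be the nonzero idempotent of the Hecke algebra of $S_m$ with $T_i\sS_\ep=\sS_\ep T_i=\chi_\ep\sS_\ep$.

\begin{lem}\label{bracket}
We have $T_i[B]_\ep=\chi_\ep[B]_\ep$ and $\sum_z\omega_\ep(z)\phi_\ep(z)=[m]_t!$. For every ordering $z$ of $B$,
\[ \sS_\ep\ket z=\frac{\phi_\ep(z)}{[m]_t!}\,[B]_\ep . \]
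\end{lem}
\begin{proof}
All denominators involving letters are differences of distinct letters, so we may take the letters to be indeterminates. A vector $\sum f(z)\ket z$ is a $\chi_\ep$-eigenvector of $T_i$ exactly when
\[ (\chi_\ep-\alpha(z_i,z_{i+1}))f(z)=\beta(z_{i+1},z_i)f(s_iz)\qquad\text{for all }z. \]
These equations for all $i$ determine $f$ up to a scalar, and $\omega_\ep$ solves them. Hence $\sS_\ep\ket z$ is a multiple of $[B]_\ep$. The functional $\ket z\mapsto\phi_\ep(z)$ is multiplied by $\chi_\ep$ when composed with $T_i$, so it is unchanged when composed with $\sS_\ep$. Its value on $[B]_\ep$ is $[m]_t!$ by \cite[III (1.4)]{M}. This determines the multiple.
\end{proof}

A sequence $(B_1,\dotsc,B_l)$ of disjoint sets is \emph{ordered} if suitable orderings of the sets concatenate to a standard word. When signs are attached to the sets, the sequence is \emph{standard} if it is ordered and no set of sign $-$ has two letters of equal height.

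\begin{lem}\label{standard}
For fixed sizes and signs, the vectors $[B_1]_{\ep_1}\dotsm[B_l]_{\ep_l}$ are linearly independent. Such a vector lies in the span of the standard words if and only if $(B_1,\dotsc,B_l)$ is standard.
\end{lem}
\begin{proof}
The words in $[B]_+$ are the orderings in which no letter $tc$ precedes $c$, and the words in $[B]_-$ are all the orderings. This gives the second claim. It also shows that the vectors are nonzero, and they involve disjoint sets of words.
\end{proof}

\subsection{Arbitrary blocks}
Fix positive integers $n_1,\dotsc,n_p$ with sum $n$, and signs $\ep_1,\dotsc,\ep_p$. Divide $x_1,\dotsc,x_n$ into consecutive blocks $X_1,\dotsc,X_p$ of these sizes. An \emph{index} is a sequence $\Lambda=(\Lambda^1\mid\dotsb\mid\Lambda^p)$, where $\Lambda^i$ is a multiset of $n_i$ nonnegative integers, without repetitions if $\ep_i=-$. Let $\Lambda^+$ be the partition formed by all $n$ entries. List the blocks in turn to form a composition $\nu$, and let $\oL^i$ be the set of letters in the $i$th block of $\ov\nu$. This set does not depend on the order chosen inside the blocks.

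\begin{dfn}
For an index $\Lambda$, let $F_\Lambda=[\oL^1]_{\ep_1}\dotsm[\oL^p]_{\ep_p}$.
\end{dfn}

By Lemma \ref{bracket}, the product of the idempotents of the blocks sends $\cE_\nu$ to a nonzero multiple of $F_\Lambda$. It sends $\cE_\nu$ to zero if a block of sign $-$ has a repeated part. Hence the $F_\Lambda$ form a basis of the polynomials on which the Hecke generators inside block $i$ act by $\chi_{\ep_i}$, for every $i$. This space is a module over the invariants of $S_{n_1}\times\dotsb\times S_{n_p}$. Up to scalars, the $F_\Lambda$ are the type $GL_n$ intermediate Macdonald polynomials of \cite{S}. The coefficient of $E_\nu$ in $F_\Lambda$ is $d_\nu$ times a product of values of $\omega_\pm$, so the passage to a monic normalization is an explicit product.

\subsection{Integral form}
The setting of \cite{G} has block sizes $(m,1^k)$ with $m=n-k\ge1$, and all signs $+$. Let $\lambda\in\Z_{\ge0}^m$ be weakly decreasing, with $m_h$ parts equal to $h$, and let $\gamma\in\Z_{\ge0}^k$. Put $\nu=\lga$ and $\nu^-=(\lambda^-\mid\gamma)$, where $\lambda^-$ is $\lambda$ reversed. The definitions in \cite{G} are
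\[
P_\lga=\frac{\sum_{w\in S_m}T_wE_\nu}{\prod_{h\ge0}[m_h]_t!},\qquad \cJ_\lga=j_\lga P_\lga,
\]
\[
j_\lga=\prod_{\square\in\lambda^-}\bigl(1-q^{\ell(\square)}t^{\widetilde a(\square)+1}\bigr)\prod_{\square\in\gamma}\bigl(1-q^{\ell(\square)+1}t^{a(\square)+1}\bigr),
\]
with statistics taken in $\nu^-$. The coefficient of $x^\nu$ in $P_\lga$ is $1$, and $\cJ_{(\lambda\mid\emptyset)}$ is Macdonald's $J_\lambda$; see \cite[\S3]{G}. We write $\ov\lambda$ for the set $\oL^1$, and $\ov\gamma_j$ for $\ov\nu_{m+j}$.

\begin{lem}\label{integral}
We have $\displaystyle \cJ_\lga=\frac{(1-t)^m}{\prod_{c\in\ov\lambda}(1-t^nc)}\,F_\lga$.
\end{lem}
\begin{proof}
Lemma \ref{bracket} gives $F_\lga=\sum_wT_w\cE_\nu$. We compare $j_\lga$ with $d_\nu$, as in \cite[\S3.2]{G}. The factors from $\gamma$ agree. For $i\le m$, the arm $a_\nu(i,j)$ counts the equal columns to the left of column $i$ and the columns with height in $[j-1,\lambda_i)$. If $j\ge2$, this is also $\widetilde a$ of the box in row $j-1$ of the corresponding column of $\nu^-$, so those two factors cancel. If $j=1$, the arm is $n-1-l'_\nu(i)$ and the factor is $1-t^n\ov\nu_i$. The top boxes of $\lambda^-$ remain, and give $\prod_{h\ge1}(t;t)_{m_h}$. Finally, $\prod_{\lambda_i=0}(1-t^n\ov\nu_i)=(t;t)_{m_0}$. Therefore
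\[ \frac{j_\lga}{d_\nu}=\frac{\prod_{h\ge0}(t;t)_{m_h}}{\prod_{c\in\ov\lambda}(1-t^nc)}, \]
and the lemma follows.
\end{proof}

\section{Properties of Block Exchanges}\label{exchange}

\subsection{Exchange weights}
Let $R_a^{r,s}=T_w$, where $w$ moves the positions $a+1,\dotsc,a+r$ to the right past the next $s$ positions. Thus $R_a^{1,s}=T_{a+s}\dotsm T_{a+1}$ and $R_a^{r,1}=T_{a+1}\dotsm T_{a+r}$, and
\begin{equation}\label{Rfactor}
R_a^{r+1,s}=R_a^{r,s}R_{a+r}^{1,s},\qquad R_a^{r,s+s'}=R_{a+s}^{r,s'}R_a^{r,s}.
\end{equation}
For $R=R_0^{r,s}$, the braid relations give
\begin{equation}\label{Rbraid}
RT_i=T_{s+i}R\quad(1\le i<r),\qquad RT_{r+j}=T_jR\quad(1\le j<s).
\end{equation}
Let $C$ and $B$ be disjoint sets of $r$ and $s$ letters. By \eqref{Rbraid} and Lemma \ref{bracket} there is an expansion
\begin{equation}\label{Wdef}
R\,[C]_\ep[B]_\delta=\sum W_{\ep\delta}(C,B;B',C')\,[B']_\delta[C']_\ep ,
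\end{equation}
over the decompositions $C\sqcup B=B'\sqcup C'$ with $|C'|=r$. To state the weights we need the Izergin--Korepin polynomial of $U=\{u_1,\dotsc,u_d\}$ and $V=\{v_1,\dotsc,v_d\}$,
\[
Z(U,V)=\frac{\Delta(U,V)\,\Delta(tU,V)}{\prod_{i<j}(u_i-u_j)(v_j-v_i)}\,
\det\left(\frac1{(u_i-v_j)(tu_i-v_j)}\right)_{i,j=1}^d .
\]
It is symmetric in $U$ and in $V$, and has degree less than $d$ in each variable. It equals $1$ for $d\le1$, and for $d=2$,
\begin{equation}\label{Ztwo}
Z(U,V)=(1+t)(tu_1u_2+v_1v_2)-t(u_1+u_2)(v_1+v_2).
\end{equation}

\begin{prop}\label{weights}
Let $K=C\cap C'$, $L=B\cap B'$, $U=C\cap B'$ and $V=B\cap C'$, and let $d=|U|=|V|$. Then
\[
W_{\ep\delta}(C,B;B',C')=\frac1{\Delta(C',B')}\cdot
\begin{cases}
\Delta(tC',B) & (\ep,\delta)=(-,+),\\[1mm]
\Delta(tC,B')\,\pi(C')/\pi(C) & (\ep,\delta)=(+,-),\\[1mm]
(t-1)^d\pi(V)\,\Delta(tK,B')\,\Delta(tV,L)\,Z(V,U) & (\ep,\delta)=(+,+),\\[1mm]
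(t-1)^d\pi(V)\,\Delta(tK,B)\,\Delta(tU,L)\,Z(U,V) & (\ep,\delta)=(-,-).
\end{cases}
\]
\end{prop}
\begin{proof} This is carried out in Appendix \ref{appA}. \end{proof}

By \eqref{wordaction} and \eqref{Wdef}, the weights are unchanged when all letters are multiplied by $q$.

\subsection{Nonvanishing}
Our letters are monomials in two variables, so a determinant could vanish by accident. The next result rules this out.

\begin{prop}\label{nonzero}
Suppose $(C,B)$ is standard with signs $(\ep,\delta)$. Then $W_{\ep\delta}(C,B;B',C')\ne0$ if and only if $(B',C')$ is standard with signs $(\delta,\ep)$.
\end{prop}
\begin{proof} This is carried out in Appendix \ref{appB}. \end{proof}

\section{Multiplication Rules}\label{rules}

\subsection{Setup and notation}
We first express a product of consecutive variables through the operators $R$ and $\Psi$.

\begin{lem}\label{operator}
For $1\le r\le n$ and $0\le a\le n-r$,
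\begin{align}
Y_1\dotsm Y_r&=t^{\binom r2}\,\varpi^rR_0^{r,n-r},\label{Yproduct}\\
x_{a+1}\dotsm x_{a+r}\,Y_{a+1}\dotsm Y_{a+r}&=t^{\binom r2}\,R_0^{r,a}\,\Psi^r\,R_a^{r,n-r-a}.\label{xYproduct}
\end{align}
\end{lem}
\begin{proof}
Equation \eqref{Yproduct} is the definition when $r=1$. We have $Y_{r+1}=t^r(R_0^{r,1})^{-1}\varpi R_r^{1,n-r-1}$. So \eqref{relations} and \eqref{Rfactor} give the inductive step,
\[ \varpi^rR_0^{r,n-r}Y_{r+1}=t^r\varpi^rR_1^{r,n-r-1}\varpi R_r^{1,n-r-1}=t^r\varpi^{r+1}R_0^{r+1,n-r-1}. \]
Since $\Psi^r=x_1\dotsm x_r\varpi^r$, we obtain \eqref{xYproduct} for $a=0$. Increasing $a$ by one conjugates the left side by $R_a^{r,1}$, by \eqref{relations}. It does the same to the right side, by \eqref{Rfactor}.
\end{proof}

For a set $C$ of letters, put
\[ \kappa(C)=\prod_{c\in C}\frac{c^\circ}{1-qt^nc}. \]
By Lemma \ref{recurrences}, $\Psi^r$ multiplies the last $r$ letters of $\ov\nu$ by $q$ and moves them to the front. If these letters form the set $C$, the accompanying scalar is $\kappa(C)/\pi(C)$.

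\subsection{Expansion support}
One notion describes the supports of all our rules. We write $\uplus$ for the sum of multisets.

\begin{dfn}
An \emph{$r$-circuit} from an index $\Lambda$ to an index $\Omega$ is a sequence $\bc_0,\dotsc,\bc_p$ of $r$-element multisets of integers such that $\bc_0$ is obtained by adding $1$ to each entry of $\bc_p$, and
\[ \bc_{i-1}\uplus\Lambda^i=\Omega^i\uplus\bc_i\qquad(1\le i\le p). \]
The circuit is \emph{strict} if no $\bc_i$ has a repeated entry.
\end{dfn}

We think of $\bc_i$ as the contents of the carrier after it has visited block $i$. The same equations for letters are
\begin{equation}\label{lettered}
C_0=qC_p,\qquad C_{i-1}\uplus\oL^i=\oO^i\uplus C_i\qquad(1\le i\le p).
\end{equation}

\begin{lem}\label{circuit}
There is at most one $r$-circuit from $\Lambda$ to $\Omega$, and at most one solution of \eqref{lettered} in $r$-element multisets of letters. One exists if and only if the other does. In that case each $C_i$ is a set, its heights are $\bc_i$, and
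\begin{equation}\label{Cp}
C_p=\{q^ht^{1-j}\mid 1\le j\le n,\ \Lambda_j^+\le h<\Omega_j^+\}.
\end{equation}
Moreover, the sequences $(\oO^1,\dotsc,\oO^i,C_i,\oL^{i+1},\dotsc,\oL^p)$ are ordered for $0\le i\le p$.
\end{lem}
\begin{proof}
Adding the equations of a circuit gives $(q-1)\sum_{h\in\bc_p}q^h=\sum_j(q^{\Omega_j^+}-q^{\Lambda_j^+})$. Hence $h$ has multiplicity $\#\{j\mid\Omega_j^+>h\}-\#\{j\mid\Lambda_j^+>h\}$ in $\bc_p$. This determines the circuit and forces $\Lambda^+\subseteq\Omega^+$. In the same way \eqref{lettered} determines $(q-1)\sum_{c\in C_p}c$, and therefore all the $C_i$. The heights of a solution of \eqref{lettered} form a circuit.

Conversely, suppose a circuit exists, and let $S=\{q^ht^{1-j}\mid\Lambda_j^+\le h\le\Omega_j^+\}$. For fixed $h$ the permitted values of $j$ form an interval. The multiset of heights of $S$ is $\bc_0\uplus\Lambda^1\uplus\dotsb\uplus\Lambda^p$. So for each $i$ there is a unique ordered decomposition of $S$ into sets with heights $(\Omega^1,\dotsc,\Omega^i,\bc_i,\Lambda^{i+1},\dotsc,\Lambda^p)$. Let $C_i$ be the set corresponding to $\bc_i$.

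Among the letters of height $h$, those with $h=\Lambda_j^+$ have the highest powers of $t$, and those with $h=\Omega_j^+$ have the lowest. Thus the decompositions for $i=0$ and $i=p$ are $(qC_p,\oL^1,\dotsc,\oL^p)$ and $(\oO^1,\dotsc,\oO^p,C_p)$, with $C_p$ as in \eqref{Cp}. A set in an ordered decomposition of $S$ is determined by its own heights together with the heights on either one of its sides. Hence the sets corresponding to $\Lambda^j$ and $\Omega^j$ are $\oL^j$ and $\oO^j$ for every $i$. Comparing the decompositions for $i-1$ and $i$ gives \eqref{lettered}.
\end{proof}

Whenever a circuit exists, $C_0,\dotsc,C_p$ denote these sets, and we abbreviate
\[ W_i^\ep=W_{\ep\,\ep_i}\bigl(C_{i-1},\oL^i;\oO^i,C_i\bigr). \]

\subsection{Pieri coefficient computation}

\begin{thm}\label{column}
Let $1\le b\le p$, $1\le r\le n_b$ and $\ep=\ep_b$. The coefficient of $F_\Omega$ in $e_r[X_b]F_\Lambda$ is nonzero if and only if there is an $r$-circuit from $\Lambda$ to $\Omega$ which has $\bc_b\subseteq\Lambda^b$ and, when $\ep=-$, is strict. With $A=\oL^b\setminus C_b$, the coefficient is then
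\[
t^{\binom r2}\,\kappa(C_p)\,\frac{\pi(C_b)}{\pi(C_p)}\,\frac{H}{\Delta(C_b,A)}\,\prod_{i\ne b}W_i^\ep,
\qquad
H=\begin{cases}\Delta(tC_b,A)&\ep=+,\\ q^{\binom r2}\Delta(tC_{b-1},A)&\ep=-.\end{cases}
\]
\end{thm}
\begin{proof}
Write $m=n_b$, $a=n_1+\dotsb+n_{b-1}$, $a'=a+m-r$ and $\chi=\chi_\ep$. Let $\sS$ be the idempotent $\sS_\ep$ of block $b$. Let $x_I$ be a product of $r$ distinct variables of this block. If $i\in I$, and $i+1$ lies in the block but not in $I$, then \eqref{relations} gives $\sS x_{s_iI}F_\Lambda=t^{-1}\chi^2\,\sS x_IF_\Lambda$. Summing over $I$, we get
\[ e_r[X_b]F_\Lambda=\sS\,e_r[X_b]F_\Lambda=\binom mr_{\!t/\chi^2}\sS\,x_{a'+1}\dotsm x_{a'+r}F_\Lambda , \]
with a Gaussian binomial coefficient. Now substitute \eqref{xYproduct}, and use $\sS R_0^{r,a'}=\chi^{r(m-r)}\sS R_0^{r,a}$. The result is
\[
e_r[X_b]F_\Lambda=t^{\binom r2}\ep^{r(m-r)}\binom mr_{\!t}\ \sS\,R_0^{r,a}\,\Psi^r\,R_{a'}^{r,n-a-m}\,(Y_{a'+1}\dotsm Y_{a'+r})^{-1}F_\Lambda .
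\]
We apply the operators from right to left.
\begin{enumerate}
\item By definition, $[\oL^b]_\ep=\sum\omega_\ep(A,C_b)[A]_\ep[C_b]_\ep$, over the decompositions $\oL^b=A\sqcup C_b$ with $|C_b|=r$. The nonzero terms are those with $(A,C_b)$ ordered. On such a term the inverse product of the $Y$'s acts by $\pi(C_b)$.
\item By \eqref{Rfactor} and \eqref{Wdef}, $R_{a'}^{r,n-a-m}$ moves the bracket $[C_b]_\ep$ past the blocks $b+1,\dotsc,p$, with one weight for each block. Call its successive contents $C_{b+1},\dotsc,C_p$.
\item The operator $\Psi^r$ replaces $[C_p]_\ep$ at the right end by $[C_0]_\ep$ at the left end, where $C_0=qC_p$. The scalar is $\kappa(C_p)/\pi(C_p)$, with a further factor $q^{\binom r2}$ if $\ep=-$.
\item The operator $R_0^{r,a}$ moves the bracket past the blocks $1,\dotsc,b-1$, with successive contents $C_1,\dotsc,C_{b-1}$.
\item By Lemma \ref{bracket}, $\binom mr_t\,\sS\,[C_{b-1}]_\ep[A]_\ep=\phi_\ep(C_{b-1},A)\,[C_{b-1}\sqcup A]_\ep$.
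\end{enumerate}
By Proposition \ref{nonzero} and Lemma \ref{standard}, every nonzero term in steps (1)--(4) comes from a standard sequence and is a polynomial. This justifies the use of Lemma \ref{recurrences} in steps (1) and (3). If $\ep=-$, the factor in step (5) vanishes when $C_{b-1}\sqcup A$ has a repeated height.

Each surviving term is therefore a multiple of some $F_\Omega$. Its sets $C_i$ solve \eqref{lettered}, satisfy $C_b\subseteq\oL^b$, and have no repeated heights if $\ep=-$. By Lemma \ref{circuit}, each $\Omega$ arises from at most one term. Multiplying the scalars in (1)--(5) gives the stated formula.

Conversely, take a circuit as in the statement. The pairs $(C_{b-1},\oL^b)$ and $(\oO^b,C_b)$ are ordered and have the same union. So $\bc_b\subseteq\Lambda^b$ implies that $C_b\subseteq\oL^b$ and that $(C_{b-1},A,C_b)$ is ordered. Thus the circuit gives a term of the expansion. The weights are nonzero by Lemma \ref{circuit} and Proposition \ref{nonzero}. If $\ep=+$, then $H\ne0$ because $(A,C_b)$ is ordered. If $\ep=-$, then $H\ne0$ because $\oO^b=C_{b-1}\sqcup A$ has distinct heights.
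\end{proof}

The rule of \cite{G} for multiplication by a nonsymmetric variable corresponds to block sizes $(m,1^k)$ with $b>1$.

\subsection{Multiplication by a one-row polynomial}
Define $g_r$ by
\[ \sum_{r\ge0}g_ru^r=\prod_{i=1}^n\frac{(tux_i;q)_\infty}{(ux_i;q)_\infty}. \]
Then $g_r=J_{(r)}/(q;q)_r$ by \cite[Ch.~VI]{M}. For this multiplier we use a carrier of sign $-$ that passes through every block.

\begin{thm}\label{row}
Let $r\ge1$. The coefficient of $F_\Omega$ in $g_rF_\Lambda$ is nonzero if and only if there is a strict $r$-circuit from $\Lambda$ to $\Omega$. It is then
\[ (-1)^rq^{\binom r2}\,\kappa(C_p)\prod_{i=1}^pW_i^- . \]
If all signs are $+$, each factor is the product $W_i^-=\Delta(tC_i,\oL^i)/\Delta(C_i,\oO^i)$.
\end{thm}
\begin{proof}
Let $M$ be the span of all words of length $n$ whose powers of $t$ are $t^0,\dotsc,t^{1-n}$ in some order. It contains the polynomial ring. The operator $\Psi Y_n^{-1}=t^{1-n}x_1T_1\dotsm T_{n-1}$ extends to $M$ as
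\[ \Phi\ket z=\kappa(z_n)\ket{\rho z},\qquad \rho z=(qz_n,z_1,\dotsc,z_{n-1}). \]

We construct an operator $\Theta$ on $M$. Given $z$, consider the $r$-element sets $C$ of letters with $C\subseteq qC\cup\{z_1,\dotsc,z_n\}$. These are the sets $\{q^jz_i\mid 0\le j<r_i\}$ with $r_i\ge0$ and $\sum r_i=r$. In particular there are finitely many, and $qC$ contains no $z_i$. The vector $R_0^{r,n}[qC]_-\ket z$ is a combination of vectors $\ket w[C']_-$. Write its part with $C'=C$ as $(\Theta_C\ket z)[C]_-$, and set
\[ \Theta\ket z=\sum_C\kappa(C)\,\Theta_C\ket z . \]
The range of $C$ depends only on the set of letters of $z$. So $\Theta$ commutes with every $T_j$, by \eqref{Rbraid}.

Moving the bracket one letter at a time gives
\[ \Theta\ket z=\sum\kappa(C_n)\prod_{i=1}^nW_{-+}(C_{i-1},z_i;w_i,C_i)\ \ket w, \]
summed over the sequences of $r$-element sets with $C_0=qC_n$ and $C_{i-1}\uplus\{z_i\}=\{w_i\}\uplus C_i$. The map
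\[ (C_0,\dotsc,C_n)\longmapsto(qC_{n-1},C_0,\dotsc,C_{n-1}) \]
is a bijection from the sequences for $(z,w)$ to those for $(\rho z,\rho w)$. It preserves the product of the weights. Since $\kappa(C_{n-1})\kappa(z_n)=\kappa(w_n)\kappa(C_n)$, it follows that $\Theta\Phi=\Phi\Theta$.

Next we compute $\Theta(1)$. For $B=\{t^{1-n},\dotsc,t^{-1},1\}$ we have $[B]_+=[n]_t!$. The weight $W_{-+}(qC,B;B',C)$ has numerator $\Delta(tC,B)$, which vanishes unless $C=\{1,q,\dotsc,q^{r-1}\}$. For this set, $B'=\{t^{1-n},\dotsc,t^{-1},q^r\}$ and
\[
\kappa(C)\frac{\Delta(tC,B)}{\Delta(C,B')}
=\frac1{(qt^n;q)_r}\prod_{c\in C}\frac{t^nc-1}{c-q^r}
=\frac{(-1)^r}{q^{\binom r2}(q;q)_r}\cdot\frac{1-t^n}{1-q^rt^n}.
\]
Lemma \ref{integral} with $k=0$ gives $[B']_+=[n]_t!\,\frac{1-q^rt^n}{1-t^n}J_{(r)}$. Hence $(-1)^rq^{\binom r2}\Theta(1)=g_r$.

Multiplication by $g_r$ also commutes with $\Phi$ and the $T_j$. The algebra generated by these operators on polynomials contains multiplication by each $x_i$. Therefore $(-1)^rq^{\binom r2}\Theta f=g_rf$ for every polynomial $f$. Computing $\Theta F_\Lambda$ one block at a time, and using Lemmas \ref{standard} and \ref{circuit}, shows that the coefficient of $F_\Omega$ is the stated expression if a circuit exists, and is zero otherwise.

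For a strict circuit, every weight is nonzero by Proposition \ref{nonzero}. Suppose the circuit is not strict, and let $h$ be the least integer repeated in any $\bc_i$. It is not repeated in $\bc_0$, since $h-1$ is not repeated in $\bc_p$. So for some $i$ it is repeated in $\bc_i$ but not in $\bc_{i-1}$. Let $c$ and $tc$ be the two letters of height $h$ in $C_{i-1}\sqcup\oL^i$ with the highest powers of $t$. By Lemma \ref{circuit}, both lie in $C_i$, and $tc\in\oL^i$. If $\ep_i=+$, then $\Delta(tC_i,\oL^i)=0$. If $\ep_i=-$, then $c\notin\oL^i$, so $c\in K=C_{i-1}\cap C_i$ and $\Delta(tK,\oL^i)=0$. In both cases $W_i^-=0$.
\end{proof}

We write $P_{(r\mid0^k)}$ for $P_\lga$ with $\lambda=(r,0,\dotsc,0)$ and $\gamma=0^k$.

\begin{cor}\label{rowcor}
Let $m=n_1$ and $k=n-m$. Then
\begin{equation}\label{onerow}
P_{(r\mid0^k)}=\frac{(q;q)_{r-1}}{(t;q)_r}\Bigl(g_r(x_1,\dotsc,x_m,qx_{m+1},\dotsc,qx_n)-q^rg_r(x_1,\dotsc,x_n)\Bigr).
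\end{equation}
The coefficient of $F_\Omega$ in $P_{(r\mid0^k)}F_\Lambda$ is zero unless there is a strict $r$-circuit from $\Lambda$ to $\Omega$. In that case it is the coefficient of Theorem \ref{row} multiplied by
\[ \frac{(q;q)_{r-1}}{(t;q)_r}\left(\frac{\pi(C_1)}{\pi(C_p)}-q^r\right). \]
\end{cor}
\begin{proof}
Let $G=g_r(x_1,\dotsc,x_m,qx_{m+1},\dotsc,qx_n)$ and $Y=Y_1\dotsm Y_m$. By \eqref{Yproduct}, $G=q^rYg_rY^{-1}$ as operators. So the coefficient of $F_\Omega$ in $GF_\Lambda$ is its coefficient in $g_rF_\Lambda$ multiplied by
\[ q^r\,\frac{\pi(\oL^1)}{\pi(\oO^1)}=q^r\,\frac{\pi(C_1)}{\pi(C_0)}=\frac{\pi(C_1)}{\pi(C_p)}. \]
It remains to prove \eqref{onerow}. Apply this computation to $\Lambda=(0^m\mid0^k)$, with block sizes $(m,1^k)$ and all signs $+$. By \eqref{Cp}, a strict circuit forces $\Omega^+=(r,0,\dotsc,0)$. If the part $r$ is outside the first block, then $\oO^1=\oL^1$, so $F_\Omega$ does not occur in $G-q^rg_r$. Hence $G-q^rg_r$ is a multiple of $P_{(r\mid0^k)}$. Its coefficient of $x_1^r$ is $(t;q)_r/(q;q)_{r-1}$.
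\end{proof}

\subsection{Further coefficient results}
Call an element of $\K^\times$ \emph{factorized} if it lies in the group generated by $\Q^\times$, $q$, $t$ and the nonzero binomials $1-q^it^j$. Whether a Pieri coefficient is factorized does not depend on the choice among the normalizations $F$, $P$ and $\cJ$. Each irreducible factor of a factorized Laurent polynomial divides one of these binomials. Hence, at $t=1$ or $t=-1$, such a polynomial either vanishes identically or has only roots of unity as its nonzero roots in $q$.

\begin{prop}\label{sharp}
Fix the blocks, the signs, $b$ and $1\le r\le n_b$. The nonzero coefficients of $e_r[X_b]F_\Lambda$ are factorized for all $\Lambda$ if and only if $r=1$ or every other block of sign $\ep_b$ has size one.
\end{prop}
\begin{proof}
Under the stated condition, every $Z$ in Theorem \ref{column} has $d\le1$ and equals $1$.

Suppose instead that $r\ge2$, and that some $i\ne b$ has $\ep_i=\ep_b$ and $n_i\ge2$. Choose $\Lambda$ whose parts differ pairwise by at least $3$, with the parts of $\Lambda^b$ smaller than those of $\Lambda^i$. Let the carrier start with any $r$ parts of $\Lambda^b$, trade two entries for two parts of $\Lambda^i$, and leave the other blocks alone. This is a strict circuit. Its coefficient is a factorized multiple of a polynomial \eqref{Ztwo}, whose value at $t=1$ is
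\[ 2q^{h_1+h_2}+2q^{h_3+h_4}-(q^{h_1}+q^{h_2})(q^{h_3}+q^{h_4}),\qquad h_1<h_2<h_3<h_4 . \]
The leading coefficient is $2$ and the coefficient of $q^{h_1+h_3}$ is $-1$. So the roots are not all algebraic integers, and the Pieri coefficient is not factorized.
\end{proof}

In particular, with all signs $+$, all the column rules are factorized exactly when at most one block has more than one variable.

\begin{rem}\label{naive}
One might expect $g_r(x_1,\dotsc,x_{n-k})$ to serve as the one-row multiplier, but its coefficients need not be factorized. For $n=2$ and $k=1$ it is a factorized multiple of $x_1^r$, and Theorem \ref{column} reads
\[ x_1\ket{u,v}=\kappa(v)\frac{(t-1)u}{v-u}\ket{qv,u}+\kappa(u)\beta(u,v)\ket{qu,v}. \]
Two paths of length three lead from $\ket{u,v}$ to $\ket{q^2v,qu}$. With $z=u/v$, their sum is
\[ \kappa(\{u,v,qv\})\,\frac{(1-t)qz\,\bigl(tz^2-(1+q)(1-t+t^2)z+qt\bigr)}{(1-z)(z-q)(1-qz)}. \]
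Take $(u,v)=(q^2,t^{-1})$. Then the coefficient of $\cE_{(2,3)}$ in $x_1^3\cE_{(2,0)}$ is a factorized multiple of $1-q(1+q)(1-t+t^2)+q^3t^2$. At $t=-1$ this is $(1+q)(1-4q+q^2)$, so it is not factorized.
\end{rem}

\section{Cancellation}\label{cancel}

We return to block sizes $(n-k,1^k)$ with all signs $+$, so that $p=k+1$. Here the determinants disappear, and the change to the integral form cancels the denominator of $\kappa$.

The $r$-circuits from $\lga$ with $\bc_1\subseteq\lambda$ have a simple description. Place $r$ parts of $\lambda$ in the carrier, zero parts being allowed. For $j=1,\dotsc,k$ in turn, add $\gamma_j$ to the carrier and then remove any one entry, which becomes $\eta_j$. Finally, increase each of the $r$ remaining entries by one, and join them with the unused parts of $\lambda$ to form $\mu$. Let $\mathbb M^r_\lga$ be the set of indices $\mue$ obtained in this way.

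Let $\mathbb N^r_\lga$ be the set of indices $\mue$ that are reached from $\lga$ by a strict $r$-circuit and satisfy $\prod_j\ov\eta_j\ne q^r\prod_j\ov\gamma_j$. For an index in either set, take $C_1,\dotsc,C_{k+1}$ from \eqref{lettered} and \eqref{Cp}, and put
\[ \tau=\frac{\prod_{c\in C_{k+1}}c^\circ}{\prod_{c\in C_1}(1-t^nc)} . \]

\begin{thm}\label{final}
Let $0\le k<n$. For $1\le r\le n-k$,
\[ e_r[x_1,\dotsc,x_{n-k}]\,\cJ_\lga=\sum_{\mue\in\mathbb M^r_\lga}\mathcal A^\lga_\mue\,\cJ_\mue , \]
where
\begin{equation}\label{Aformula}
\mathcal A^\lga_\mue=t^{\binom r2}\,\tau\prod_{\substack{c\in C_1\\ u\in\ov\lambda\setminus C_1}}\frac{tc-u}{c-u}\ \prod_{j=1}^k\frac{\Delta(tC_j,\ov\eta_j)}{\Delta(C_{j+1},\ov\eta_j)} .
\end{equation}
For every $r\ge1$,
\[ P_{(r\mid0^k)}\,\cJ_\lga=\sum_{\mue\in\mathbb N^r_\lga}\mathcal B^\lga_\mue\,\cJ_\mue , \]
where
\begin{equation}\label{Bformula}
\mathcal B^\lga_\mue=\frac{(-1)^rq^{\binom r2}(q;q)_{r-1}}{(t;q)_r}\,\tau
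\Biggl(\prod_{j=1}^k\frac{\ov\eta_j}{\ov\gamma_j}-q^r\Biggr)
\frac{\Delta(tC_1,\ov\lambda)}{\Delta(C_1,\ov\mu)}\prod_{j=1}^k\frac{\Delta(tC_{j+1},\ov\gamma_j)}{\Delta(C_{j+1},\ov\eta_j)} .
\end{equation}
All of these coefficients are nonzero.
\end{thm}
\begin{proof}
By Lemma \ref{integral} and \eqref{lettered}, passing from $F$ to $\cJ$ multiplies a coefficient by
\[ \frac{\prod_{c\in\ov\mu}(1-t^nc)}{\prod_{c\in\ov\lambda}(1-t^nc)}=\frac{\prod_{c\in C_0}(1-t^nc)}{\prod_{c\in C_1}(1-t^nc)}=\frac{\tau}{\kappa(C_p)} . \]
A block of size one may be given either sign. In Theorem \ref{column} with $b=1$ we may therefore evaluate every weight as $W_{+-}$. The ratios $\pi(C_{j+1})/\pi(C_j)$ telescope and cancel $\pi(C_1)/\pi(C_p)$, which leaves \eqref{Aformula}. In Corollary \ref{rowcor} every weight is $W_{-+}$, and $\pi(C_1)/\pi(C_p)=\prod_j\ov\eta_j/\ov\gamma_j$. This gives \eqref{Bformula}. The statements about the supports follow from Theorems \ref{column} and \ref{row}.
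\end{proof}

\begin{rem}
Appending a zero to $\lambda$ and $\mu$ adds the letter $t^{-n}$ to $\ov\lambda$ and $\ov\mu$, and replaces $n$ by $n+1$. The new factor $\prod_{c\in C_1}(1-t^{n+1}c)/(1-t^nc)$ cancels the change in $\tau$. So both formulas are stable in the number of symmetric variables.
\end{rem}

We close by comparing \eqref{Aformula} with a known coefficient of degree one and with a direct computation in degree two.

\begin{ex}
Let $r=1$, $\lga=(3,1,1\mid1,0,1)$ and $\mue=(3,2,1\mid1,0,1)$. The sets $C_1,\dotsc,C_4$ consist of the letters $qt^{-3},qt^{-2},qt^{-2},qt^{-1}$ respectively. Also $\ov\lambda\setminus C_1=\{qt^{-4},q^3\}$ and $\ov\eta=(qt^{-3},t^{-5},qt^{-2})$. Formula \eqref{Aformula} gives
\[ \frac{t^{-1}}{1-qt^3}\cdot(1+t)\cdot\frac{t(1-q^2t^2)}{1-q^2t^3}\cdot\frac{1-qt^4}{1-qt^3}, \]
which is the value in the final example of \cite[\S5]{G}.

Now let $r=2$ and $\lga=(0,0\mid1)$, so that $C_1=\{t^{-2},t^{-1}\}$. The carrier leaves behind either $1$ or $0$. In the first case $\ov\eta_1=q$ and $C_2=C_1$. In the second, $\ov\eta_1=t^{-2}$ and $C_2=\{t^{-1},q\}$. Hence
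\[ x_1x_2\,\cJ_{(0,0\mid1)}=\frac{1-q}{(1-t)(1-t^2)(1-qt^2)}\,\cJ_{(1,1\mid1)}+\frac1{(1-t)(1-qt^2)}\,\cJ_{(2,1\mid0)} . \]
This agrees with the explicit polynomials
\begin{align*}
\cJ_{(0,0\mid1)}&=(1-t)(x_1+x_2)+(1-qt)x_3,\\
\cJ_{(1,1\mid1)}&=(1-t)(1-t^2)(1-qt^3)\,x_1x_2x_3,\\
\cJ_{(2,1\mid0)}&=(1-t)^2x_1x_2\bigl((1-qt^2)(x_1+x_2)+q(1-t^2)x_3\bigr).
\end{align*}
\end{ex}

\appendix

\section{Proof of Proposition \ref{weights}}\label{appA}

Both sides of \eqref{Wdef}, with the proposed weights, have only differences of distinct letters in their denominators. So we may take the letters to be indeterminates.

\subsection{Setup}
Choose orderings $y$ of $C$ and $z$ of $B$. By Lemma \ref{bracket}, $[C]_\ep[B]_\delta$ is obtained from $\ket y\ket z$ by applying the two idempotents and multiplying by $[r]_t![s]_t!/(\phi_\ep(y)\phi_\delta(z))$. Move the idempotents through $R$ by \eqref{Rbraid}, and apply Lemma \ref{bracket} again. This gives
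\begin{equation}\label{statesum}
W_{\ep\delta}(C,B;B',C')=\sum_{z',y'}\frac{\phi_\delta(z')\phi_\ep(y')}{\phi_\ep(y)\phi_\delta(z)}\,R(y,z;z',y').
\end{equation}
Here $z'$ and $y'$ run over the orderings of $B'$ and $C'$, and $R(y,z;z',y')$ is the coefficient of $\ket{z'}\ket{y'}$ in $R\ket y\ket z$.

We draw $R$ as a grid with $r$ horizontal and $s$ vertical lines. Each horizontal line meets the vertical lines in the order $1,\dotsc,s$, and each vertical line meets the horizontal lines in the order $r,\dotsc,1$. The horizontal lines begin with the letters $y$ and end with $y'$. The vertical lines begin with $z$ and end with $z'$. Suppose $u$ arrives horizontally and $v$ vertically at a crossing. By \eqref{wordaction}, the two lines either keep their letters, with weight $\beta(u,v)$, or trade them, with weight $\alpha(u,v)$. Then $R(y,z;z',y')$ is the sum, over all configurations, of the product of these weights.

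\subsection{Reduction to a square grid}
Let $y$ list $K$ before $U$, and let $z$ list $V$ before $L$. A letter that leaves horizontal line $1$ meets no further crossing, so it ends in $B'$. Hence, if $K\ne\emptyset$, that line makes no trade. By induction, none of the first $|K|$ horizontal lines makes a trade. In the same way, none of the last $|L|$ vertical lines does. These lines contribute $\beta(K,B')\beta(V,L)$. The remaining $d\times d$ grid moves all of $U$ to the vertical lines and all of $V$ to the horizontal lines. Thus
\begin{equation}\label{frozen}
W_{\ep\delta}(C,B;B',C')=\beta(K,B')\,\beta(V,L)\,\frac{\phi_\ep(K,V)\,\phi_\delta(U,L)}{\phi_\ep(K,U)\,\phi_\delta(V,L)}\,W_{\ep\delta}(U,V;U,V).
\end{equation}
Define $N_{\ep\delta}$ by
\[ W_{\ep\delta}(U,V;U,V)=\frac{(t-1)^d\pi(V)}{\Delta(V,U)}\,N_{\ep\delta}(U,V). \]
It is symmetric in $U$ and in $V$. We have $\Delta(C',B')=\Delta(K,B')\Delta(V,L)\Delta(V,U)$. So the proposition follows from \eqref{frozen} once we show that
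\begin{equation}\label{Nvalues}
\begin{aligned}
N_{++}&=Z(V,U), &\qquad N_{-+}&=\prod_{i\ne j}(tv_i-v_j),\\
N_{--}&=Z(U,V), & N_{+-}&=\prod_{i\ne j}(tu_i-u_j).
\end{aligned}
\end{equation}

\subsection{Evaluation}
Let $d\ge1$, and use \eqref{statesum} with $y=(u_1,\dotsc,u_d)$ and $z=(v_1,\dotsc,v_d)$. We first show that $N_{\ep\delta}$ is a polynomial of degree less than $d$ in $u_1$ if $(\ep,\delta)\ne(+,-)$, and in $v_d$ if $(\ep,\delta)=(+,-)$.

The letter $u_1$ occurs only at crossings on horizontal line $1$. In any configuration its weights are $\beta(u_1,w_1)\dotsm\beta(u_1,w_{j-1})\alpha(u_1,w_j)$, for some distinct letters $w_1,\dotsc,w_j$. This product has simple poles and is $O(1/u_1)$ at infinity. If $(\ep,\delta)\ne(+,-)$, the ratio of $\phi$'s in \eqref{statesum} is bounded as $u_1\to\infty$. A symmetric rational function has even order along $u_1=u_i$, so the sum has no pole there. No term has a pole along $u_1=tu_i$, so by symmetry the sum has none along $u_i=tu_1$. Only the simple poles $u_1=v_j$ remain, and $\Delta(V,U)$ clears them. This proves the claim in these three cases.

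Similarly, $v_d$ occurs only at crossings on vertical line $d$. Its weights have the form $\beta(w_1,v_d)\dotsm\beta(w_{j-1},v_d)\alpha(w_j,v_d)$. After division by $v_d$, this product has simple poles at the $w_i$, has no other poles, and is $O(1/v_d)$. For $(\ep,\delta)=(+,-)$, the ratio of $\phi$'s is bounded as $v_d\to\infty$. Symmetry in $V$ removes all poles except $v_d=u_i$, which proves the remaining case.

Now set $u_1=v_d=w$, and let $U'=U\setminus\{u_1\}$ and $V'=V\setminus\{v_d\}$. A configuration contributes to $N_{\ep\delta}$ only if it has a pole at $u_1=v_d$. This requires the two letters to meet, which they can do only at the crossing of horizontal line $1$ and vertical line $d$. These lines then trade there and nowhere else. The rest of the grid is a configuration for $(U',V')$, and the two lines contribute $\alpha(u_1,v_d)\beta(u_1,U')\beta(V',v_d)$. The letter $u_1$ is last in $z'$, and $v_d$ is first in $y'$. Therefore
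\begin{equation}\label{korepin}
N_{\ep\delta}(U,V)\big|_{u_1=v_d=w}
=\Delta(tw,U')\,\Delta(tV',w)\,\frac{\phi_\ep(w,V')\,\phi_\delta(U',w)}{\phi_\ep(w,U')\,\phi_\delta(V',w)}\,N_{\ep\delta}(U',V').
\end{equation}
By symmetry this gives $d$ values of a polynomial of degree less than $d$. Together with $N_{\ep\delta}=1$ for $d=0$, it determines $N_{\ep\delta}$.

The four expressions in \eqref{Nvalues} have the required symmetry and degree. The two products satisfy \eqref{korepin} by inspection. Expanding the determinant at its singular entry gives
\[ Z(U,V)\big|_{u_1=v_d=w}=\Delta(tw,V')\,\Delta(tU',w)\,Z(U',V'). \]
This is \eqref{korepin} for $(-,-)$, and interchanging $U$ and $V$ gives it for $(+,+)$. Hence \eqref{Nvalues} holds. \qed

\section{Proof of Proposition \ref{nonzero}}\label{appB}

The left side of \eqref{Wdef} lies in the span of the standard words. The terms on the right involve disjoint sets of words, so by Lemma \ref{standard} only standard pairs occur. Suppose now that $(B',C')$ is standard.

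\subsection{Opposite signs}
If $(\ep,\delta)=(-,+)$, the weight vanishes only if some $c\in C'$ has $tc\in B$. As $(B',C')$ is ordered, both letters would then lie in $C'$, which has sign $-$. If $(\ep,\delta)=(+,-)$, the weight vanishes only if some $c\in C$ has $tc\in B'$. Both letters would then lie in $B'$, which has sign $-$. Neither is possible.

\subsection{Equal signs}
Apply \eqref{statesum} with orderings $y,z$ that concatenate to a standard word. Its denominator is nonzero, also at $t=1$, because sets of sign $-$ have distinct heights. A configuration of nonzero weight passes only through standard words, so it is determined by the heights on its lines. It ends with the sets $B',C'$ exactly when it ends with their multisets of heights.

A crossing of two equal heights has weight $t$ and changes no height. Suppose different heights $h$ and $h'$ arrive horizontally and vertically. Keeping them has weight $1+O(t-1)$. Trading them, which we call a proper trade, has weight
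\[ \frac{t-1}{1-q^{h-h'}}+O\bigl((t-1)^2\bigr). \]

Remove the common part of the multisets of heights of $C$ and $C'$. Let $h_1,\dotsc,h_e$ be what remains from $C$, and $h'_1,\dotsc,h'_e$ what remains from $C'$. No $h_i$ equals any $h'_j$. At least $e$ horizontal lines and $e$ vertical lines must change height, so there are at least $e$ proper trades. A configuration with exactly $e$ is the same as a choice of $e$ horizontal lines with initial heights $h_1,\dotsc,h_e$, of $e$ vertical lines with initial heights $h'_1,\dotsc,h'_e$, and of a bijection between them.

If the signs are $+$, all the $\phi$'s equal $1$. If the signs are $-$, the choice of lines is unique. Composing the bijection with a transposition then transposes two heights of $z'$ and two heights of $y'$. So at $t=1$ the product $\phi_-(z')\phi_-(y')$ is nonzero and independent of the bijection. In both cases, the coefficient of $(t-1)^e$ in the weight is a nonzero multiple of the permanent
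\[ \sum_{\sigma\in S_e}\ \prod_{i=1}^e\frac1{1-q^{h_i-h'_{\sigma(i)}}} . \]

\subsection{The permanent}
It remains to show that this sum is nonzero. For $x\in\Z$, let $f_\sigma(x)=\#\{i\mid h_i\le x<h'_{\sigma(i)}\}$. As a power series in $q$, the term indexed by $\sigma$ begins with
\[ (-1)^{\#\{i\,\mid\,h_i<h'_{\sigma(i)}\}}\,q^{\sum_xf_\sigma(x)} . \]
For every $\sigma$ and $x$,
\[ f_\sigma(x)\ge f(x):=\max\bigl(0,\ \#\{i\mid h_i\le x\}-\#\{j\mid h'_j\le x\}\bigr), \]
and an order-preserving matching attains equality for all $x$. So the terms of lowest order are those with $f_\sigma=f$. If $x$ is one of the $h_i$, it is none of the $h'_j$, and hence
\[ \#\{i\mid h_i=x<h'_{\sigma(i)}\}=f_\sigma(x)-f_\sigma(x-1). \]
The sign of a term is thus determined by $f_\sigma$. All terms of lowest order have the same sign, and the permanent is nonzero. \qed

\end{document}
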